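\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cmfvs}{\mathrm{\#minFVS}}
\newcommand{\cmds}{\mathrm{\#minDS}}
\newcommand{\cmhs}{\mathrm{\#minHS}}

\title{Kernelization for Counting Minimum Solutions:\\ A Short Proof by Splitting Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A counting kernelization is a polynomial-time algorithm that either solves an instance of a parameterized counting problem, or replaces it by an instance with the same answer whose size is bounded in terms of the parameter. Jansen and van der Steenhoven gave one with $\bO(k^5)$ vertices for counting minimum feedback vertex sets of size at most~$k$. We give a short proof of their theorem, with the better bound $\bO(k^4\log k)$. We merge interchangeable vertices into weighted vertices, and then remove the weights by a single local operation that expresses the identity $r(1+s)=r+rs$. If the weights are too large for this, exhaustive search already takes polynomial time, so no dedicated counting algorithm is needed. The same operation gives a short proof of their theorem on minimum dominating sets in planar graphs, without protrusions and with $\bO(k^{5/2})$ vertices in place of $\bO(k^3)$.
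\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
Kernelization asks how far an instance of a hard problem can be shrunk in polynomial time. For counting problems the question needs some care, because a small instance has few solutions. A long cycle, for example, has many feedback vertex sets of size one, and no graph of bounded size has as many.

Several models get around this by changing what is computed from the small instance. Thurley~\cite{Thurley} enumerates its solutions, each of which stands for many original ones. Kim, Serna and Thilikos~\cite{KST} let it carry large weights. Lokshtanov, Misra, Saurabh and Zehavi~\cite{LMSZ} allow its answer to be post-processed in polynomial time. For the related task of listing feedback vertex sets, Bougeret, Gomes, dos Santos and Sau~\cite{BGSS} give a cubic kernel with a procedure that lifts its solutions.

Jansen and van der Steenhoven~\cite{JS} showed that one can keep both the problem and the answer unchanged, provided that the preprocessing may solve the instance instead of reducing it. Their main theorem concerns \textsc{Feedback Vertex Set}. Its proof, the only one we know of, has three parts. It first reduces the graph to a small set of vertices joined by chains of degree-two vertices. If all chains are short, it cuts them into pieces whose lengths are powers of two and replaces each piece by a gadget, which is verified through an explicit bijection. If some chain is long, it counts the solutions in $2^{\bO(k)}n^{\bO(1)}$ time by a compression algorithm with five-way branching, developed for this purpose.

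\paragraph{Our results.}
Let $\cmfvs(G,k)$ be the number of minimum feedback vertex sets of~$G$ if these have size at most~$k$, and zero otherwise. Define $\cmds(G,k)$ in the same way for dominating sets. We prove the following theorem, which is the main theorem of~\cite{JS} with $\bO(k^5)$ improved to $\bO(k^4\log k)$.

\begin{theorem}\label{thm:fvs}
Given a graph $G$ and an integer $k$, one can compute in polynomial time either
\begin{itemize}
\item the number $\cmfvs(G,k)$, or
\item a graph $G'$ and an integer $k'$ with $\cmfvs(G',k')=\cmfvs(G,k)$, where both $|V(G')|$ and $k'$ are $\bO(k^4\log k)$.
\end{itemize}
\end{theorem}

We contract each chain to one vertex whose weight is the length of the chain. This leaves a weighted graph with $\bO(k^3)$ vertices, and on this graph the last two parts of the original proof become very short.

First, there are only $k^{\bO(k)}$ candidate solutions. Either we can try all of them in polynomial time, or the input is so small that every weight has $\bO(k\log k)$ bits. This replaces the counting algorithm.

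Second, suppose we attach two new vertices $a,b$ to a vertex $v$, by double edges $va$ and $ab$. A minimum solution without $v$ must take $a$, while one with $v$ may take either $a$ or $b$. If $a$ has weight~$1$ and $b$ has weight~$s$, this has the effect of multiplying the weight of $v$ by $1+s$. So one operation can both double a weight and add one to it, and a weight $W$ costs only $\bO(\log W)$ unweighted vertices. This replaces the chain gadget. That gadget has $\Theta(\log^2 W)$ vertices in the worst case, and the saving is what pays for using exhaustive search.

Several ingredients come from~\cite{JS}: the case distinction on the size of the input, the marking argument that we reprove in Lemma~\ref{lem:degree}, and the weighting of contracted chains, which occurs inside their counting algorithm. Their gadget also contains the case $s=1$ of our operation. The new step is to let $b$ carry a weight, so that the operation can be nested. Building a prescribed number of solutions along its binary expansion is a familiar idea, used for instance in model counting~\cite{CFMV} and for finite topologies~\cite{RT}. The only result that the proof of Theorem~\ref{thm:fvs} takes from the literature is an approximation algorithm, which the original proof needs as well.

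The second theorem of~\cite{JS} is the analogous statement for $\cmds$ on planar graphs, with the bound $\bO(k^3)$. We also reprove this one, with the bound $\bO(k^{5/2})$. In place of protrusions we use a domination core in the sense of Drange et al.~\cite{Drange}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:fvs} proves Theorem~\ref{thm:fvs}. Section~\ref{sec:ds} treats planar dominating sets and is not needed for the main theorem. Section~\ref{sec:conclusion} has some closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
As in~\cite{JS}, graphs are undirected and loopless, and parallel edges are allowed. Two parallel edges form a cycle, and the degree $\deg(v)$ counts the edges at~$v$. We write $N[v]$ and $N[X]$ for closed neighborhoods. A \emph{feedback vertex set} (FVS) is a vertex set that meets every cycle. A set $S$ \emph{dominates} $Z$ if $Z\subseteq N[S]$, and it is a \emph{dominating set} if it dominates all vertices. Logarithms have base two.

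The input graph has $n$ vertices. We assume $2\le k\le n$, since $k$ can be replaced by $\min(k,n)$ and instances with $k\le1$ can be solved directly.

\begin{theorem}[Bafna, Berman and Fujito~\cite{BBF}]\label{thm:approx}
In a graph with positive integer vertex costs, an FVS whose cost is at most twice the minimum can be found in polynomial time.
\end{theorem}

This covers parallel edges, as one can subdivide every edge by a vertex of prohibitive cost.

\subsection{Weighted set systems}
Let $\F$ be a family of nonempty subsets of a finite set $U$, and let $w$ give each element of $U$ a positive integer weight. A \emph{hitting set} is a set $S\subseteq U$ that meets every member of~$\F$. Its \emph{weight} is the product $\prod_{v\in S}w(v)$, and it is \emph{minimum} if it has the fewest elements. Let $\cmhs(\F,w,k)$ be the sum of the weights of the minimum hitting sets if these have size at most $k$, and zero otherwise.

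When $\F$ consists of the vertex sets of the cycles of $G$, we write $\cmfvs(G,w,k)$ for this number. With unit weights it equals $\cmfvs(G,k)$. Our algorithm works on the graph and never lists its cycles.

\begin{observation}\label{obs:merge}
Suppose that distinct elements $u$ and $v$ lie in the same members of~$\F$. Deleting $u$ from $U$ and from all members of $\F$, and adding its weight to that of $v$, preserves $\cmhs(\F,w,k)$.
\end{observation}

Indeed, no minimum hitting set contains both, and exchanging $u$ for $v$ matches those that contain~$u$ with those that contain~$v$.

\section{Counting feedback vertex sets}\label{sec:fvs}

We first bound the degrees, then pass to a small weighted graph, and finally remove the weights.

\begin{lemma}\label{lem:degree}
Given a graph $G$, an integer $k\ge0$ and a vertex $v$ of degree more than $2k(k+2)$, one can in polynomial time either
\begin{itemize}
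\item[(a)] conclude that every FVS of size at most $k$ contains $v$, or
\item[(b)] find an edge $e$ such that $G$ and $G-e$ have the same FVSs of size at most $k$.
\end{itemize}
\end{lemma}
\begin{proof}
Give $v$ cost $2k+1$ and all other vertices cost $1$, and let $Y$ be the FVS found by Theorem~\ref{thm:approx}. If $Y$ costs more than $2k$, then every FVS costs more than $k$, and (a) holds. So assume that $v\notin Y$ and $|Y|\le 2k$.

Say that an edge at $v$ \emph{leads to} $y\in Y$ if it is the first edge of a path from $v$ to $y$ with no internal vertex in~$Y$. This can be tested by a graph search. Two such paths with different first edges have no common internal vertex, because $G-Y$ is a forest. For each $y\in Y$, mark $k+2$ edges that lead to $y$, or all of them if there are fewer. Some edge $e$ at $v$ stays unmarked.

Every FVS of $G$ is an FVS of $G-e$. Conversely, let $S$ be an FVS of $G-e$ with $|S|\le k$, and suppose that $G-S$ has a cycle. This cycle uses $e$ and meets $Y$. Follow it from $v$ along $e$ to its first vertex $y\in Y$. Then $v,y\notin S$, and $e$ leads to $y$. As $e$ is unmarked, $k+2$ other edges lead to $y$, so $G-e$ has $k+2$ internally disjoint paths from $v$ to $y$. Two of them avoid $S$ and form a cycle, a contradiction. Hence (b) holds.
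\end{proof}

\begin{lemma}\label{lem:weighted}
Given $G$ and $k$, one can in polynomial time either conclude that $\cmfvs(G,k)=0$, or compute a graph $H$ with $\bO(k^3)$ vertices, weights $w\le n$ and an integer $0\le\ell\le k$ such that $\cmfvs(H,w,\ell)=\cmfvs(G,k)$.
\end{lemma}
\begin{proof}
Start with $(H,\ell)=(G,k)$ and apply Lemma~\ref{lem:degree} to $(H,\ell)$ as long as possible. In case~(a) delete $v$ and decrease $\ell$ by one, and in case~(b) delete $e$. Both steps preserve $\cmfvs(H,\ell)$. If $\ell$ becomes negative, the answer is zero. Otherwise all degrees end up at most $\Delta:=2k(k+2)$.

Now give every vertex weight one and apply the following rules exhaustively.
\begin{description}
\item[(R1)] Delete a vertex of degree at most one.
\item[(R2)] If two vertices of degree two are joined by exactly one edge, contract this edge and add their weights.
\end{description}
The vertex in (R1) lies on no cycle, and the two vertices in (R2) lie on the same cycles. So, by Observation~\ref{obs:merge}, the rules preserve $\cmfvs(H,w,\ell)$. They create no loops, keep all degrees at most $\Delta$, and keep the sum of the weights at most $n$.

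It remains to do a degree count of the usual kind (cf.~\cite{Thomasse}). Suppose that $H$ has an FVS of size at most $k$. Deleting it removes at most $k\Delta$ edges and leaves a forest, so
\[
\sum_{v\in V(H)}(\deg(v)-2)=2|E(H)|-2|V(H)|\le 2k\Delta .
\]
By (R1) no term is negative. At most $k$ components of $H$ are cycles of length two. By (R2), every vertex outside these components has degree at least three or has a neighbor that does. Since $d+1\le4(d-2)$ for $d\ge3$, we get
\[
|V(H)|\le 2k+\sum_{v:\,\deg(v)\ge3}(\deg(v)+1)\le 2k+8k\Delta=\bO(k^3).
\]
If $H$ has more than $2k+8k\Delta$ vertices, the answer is therefore zero.
\end{proof}

We now define the operation that removes weights. We state it for set systems, so that it can be used again in Section~\ref{sec:ds}. Suppose that $w(v)=r(1+s)$ for positive integers $r$ and~$s$. To \emph{split} the weight of $v$, do the following.
\begin{itemize}
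\item Add two new elements $a,b$ and the two sets $\{v,a\}$ and $\{a,b\}$.
\item Give $v,a,b$ the weights $r,1,s$, respectively, and increase $k$ by one.
\end{itemize}

\begin{lemma}\label{lem:split}
A split preserves $\cmhs(\F,w,k)$. Moreover, at most $2\sum_{v\in U}\log w(v)$ splits suffice to make all weights, including those of the new elements, equal to one.
\end{lemma}
\begin{proof}
Every new hitting set contains an old hitting set and at least one of $a,b$, and adding $a$ to an old hitting set gives a new one. So the minimum size grows by exactly one. The new minimum hitting sets arise from the old ones $S$ by adding $a$ or, if $v\in S$, by adding $b$ instead. If $v\notin S$, the single extension has the same weight as $S$. If $v\in S$, the two extensions together replace the factor $w(v)$ by $r\cdot1+r\cdot s$, which is the same number.

Split an even weight $W$ with $(r,s)=(W/2,1)$, and an odd weight $W>1$ with $(r,s)=(1,W-1)$. This replaces $W$ by two unit weights and one weight $W/2$ or $W-1$, respectively. Hence at most two splits bring $W$ down to $\lfloor W/2\rfloor$, and at most $2\log W$ splits bring it down to one.
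\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
Apply Lemma~\ref{lem:weighted}. Unless it reports the answer zero, we obtain $(H,w,\ell)$ with $h:=|V(H)|=\bO(k^3)$. The graph $H$ has at most $(h+1)^k$ vertex sets of size at most~$\ell$. If $(h+1)^k\le n$, we examine all of them and output $\cmfvs(H,w,\ell)$ in polynomial time.

Otherwise every weight is at most $n<(h+1)^k$. By Lemma~\ref{lem:split}, we reach unit weights after
\[
p\le 2hk\log(h+1)=\bO(k^4\log k)
\]
splits. To perform a split in the graph, join $v$ to $a$ and $a$ to $b$ by double edges. These two double edges are the only new cycles, as required. The resulting graph $G'$ has $h+2p$ vertices, and $k':=\ell+p$ satisfies $\cmfvs(G',k')=\cmfvs(H,w,\ell)=\cmfvs(G,k)$.
\end{proof}

\section{Counting dominating sets in planar graphs}\label{sec:ds}

In this section graphs are simple. We use the following standard consequences of Euler's formula. A planar graph has no $K_{3,3}$ subgraph, has at most three times as many edges as vertices, and can be partitioned into six independent sets. Moreover:
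\begin{itemize}
\item[($*$)] A planar bipartite graph with sides $A$ and $B$, in which every vertex of $A$ has degree at least three, has at most $6|B|$ edges.
\end{itemize}
Indeed, its number of edges satisfies $m\le2|A|+2|B|\le 2m/3+2|B|$. We also use three published algorithms, of the same kinds as those used in~\cite{JS}.

\begin{theorem}\label{thm:planar-tools}
Let $G$ be a planar graph whose minimum dominating sets have size $\gamma$.
\begin{itemize}
\item[(a)] A dominating set of size at most $2\gamma$ can be found in polynomial time~\cite{Baker}.
\item[(b)] A tree decomposition of width $\bO(\sqrt\gamma)$ can be found in polynomial time~\cite{Alber,ST}.
\item[(c)] Given a tree decomposition of width $t$, the dominating sets of each size can be counted in time $3^tn^{\bO(1)}$~\cite{Rooij}.
\end{itemize}
\end{theorem}

For $Z\subseteq V(G)$, a \emph{$Z$-dominator} is a vertex set that dominates $Z$. Following~\cite{Drange}, we call $Z$ a \emph{core} if the minimum $Z$-dominators are exactly the minimum dominating sets, and we look for a small core by discarding one vertex at a time. A core of quadratic size is enough for us, and it has a short direct construction. We begin by dividing the graph into cells, each with a bound on the number of solution vertices near it.

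\begin{lemma}\label{lem:cells}
Given a planar graph $G$ and a dominating set $D$, one can compute in polynomial time a partition of $V(G)$ into cells $C_x\subseteq N[x]$, for $x\in D$, and positive integers $b_x$ with $\sum_{x\in D}b_x\le50|D|$, such that the following holds. For every $Z\subseteq V(G)$ and $x\in D$, every minimum $Z$-dominator has at most $b_x$ vertices in $N[C_x]$.
\end{lemma}
\begin{proof}
Put each $x\in D$ in $C_x$, and put every other vertex in the cell of one of its neighbors in~$D$. Contracting the cells gives a simple planar graph $M$ on $D$. For a vertex $v$ let $\tau(v):=\{x\in D\mid v\in N[C_x]\}$, and note that $\tau(v)$ dominates $N[v]$. Define
\[
T:=\{v\in V(G)\setminus D\mid |\tau(v)|\ge3\},\qquad b_x:=2|N_M[x]|+|T\cap N[C_x]| .
\]

The vertices of $D\cap N[C_x]$ lie in $N_M[x]$. Next consider $v\in N[C_x]\setminus(D\cup T)$. Either $\tau(v)=\{x\}$, or $\tau(v)=\{x,y\}$ and $v$ lies in one of $C_x,C_y$ and has a neighbor in the other. In both cases $\tau(v)\subseteq N_M[x]$. So $N_M[x]$ can replace all such vertices $v$ in a $Z$-dominator, and a minimum one contains at most $|N_M[x]|$ of them. This gives the bound $b_x$.

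We have $\sum_x|N_M[x]|\le7|D|$ and $\sum_x|T\cap N[C_x]|=\sum_{v\in T}|\tau(v)|$. Partition $T$ into six independent sets and let $I$ be one of them. Contract each connected set $C_x\setminus I$ to $x$. Every $v\in I$ is then adjacent to every $x\in\tau(v)$: either $v\in C_x$ and $v$ is a neighbor of $x$, or $v$ has a neighbor in $C_x$, which is not in $I$. By ($*$), $\sum_{v\in I}|\tau(v)|\le6|D|$. Altogether $\sum_x b_x\le14|D|+36|D|$.
\end{proof}

Within a cell we use the absence of $K_{3,3}$, in the manner of Philip, Raman and Sikdar~\cite{PRS}.

\begin{lemma}\label{lem:core}
Given a planar graph $G$ and a dominating set $D$, one can compute a core of size $\bO(|D|^2)$ in polynomial time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cells} and start with the core $Z=V(G)$. Suppose that for some $x\in D$ the set $W:=Z\cap C_x$ has more than $b(3b+3)+1$ vertices, where $b:=b_x$. We find $z\in W$ such that any set of at most $b$ vertices that dominates $W\setminus\{z\}$ also dominates $z$.
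\begin{itemize}
\item Suppose that every vertex $u\ne x$ dominates at most $3b+3$ vertices of $W$. Take any $z\in W$. A set of at most $b$ vertices that dominates $W\setminus\{z\}$ must contain $x$, which dominates $z$.
\item Otherwise $x$ and some $u\ne x$ have a set $R\subseteq W$ of $3b+2$ common neighbors. Take any $z\in R$. Since $G$ has no $K_{3,3}$, a vertex other than $x,u$ has at most two neighbors in $R$, and so dominates at most three vertices of $R$. A set of at most $b$ vertices that dominates $R\setminus\{z\}$ must thus contain $x$ or $u$, both of which dominate $z$.
\end{itemize}
By Lemma~\ref{lem:cells}, a minimum $(Z\setminus\{z\})$-dominator has at most $b$ vertices in $N[C_x]$. These dominate $W\setminus\{z\}$ and hence $z$. So $Z\setminus\{z\}$ and $Z$ have the same minimum dominators, and we discard~$z$. When this is no longer possible, $|Z|\le\sum_x7b_x^2\le7(50|D|)^2$.
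\end{proof}

\begin{theorem}\label{thm:ds}
Given a planar graph $G$ and an integer $k$, one can compute in polynomial time either
\begin{itemize}
\item the number $\cmds(G,k)$, or
\item a planar graph $G'$ and an integer $k'$ with $\cmds(G',k')=\cmds(G,k)$, where both $|V(G')|$ and $k'$ are $\bO(k^{5/2})$.
\end{itemize}
\end{theorem}
\begin{proof}
Compute $D$ by Theorem~\ref{thm:planar-tools}(a). If $|D|>2k$, the answer is zero. Otherwise, if $n\ge2^{\sqrt k}$, parts (b) and (c) give the answer in polynomial time. So assume that $n<2^{\sqrt k}$, and let $Z$ be the core of size $\bO(k^2)$ from Lemma~\ref{lem:core}. The minimum dominating sets of $G$ are the minimum hitting sets of $\{N[z]\mid z\in Z\}$.

Give every vertex weight one. While two vertices outside $Z$ have the same neighbors in $Z$, delete one and add its weight to the other, as in Observation~\ref{obs:merge}. Let $H$ be the remaining graph. Of its vertices outside $Z$, at most $|Z|+1$ have fewer than two neighbors in $Z$. At most $3|Z|$ have exactly two, since they define the edges of a simple planar graph on $Z$. At most $2|Z|$ have more, by ($*$). Hence $|V(H)|=\bO(k^2)$.

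All weights are less than $2^{\sqrt k}$, so by Lemma~\ref{lem:split} we reach unit weights after $p=\bO(k^{5/2})$ splits. The resulting family $\F$, on a ground set $U\supseteq V(H)$, satisfies $\cmhs(\F,1,k+p)=\cmds(G,k)$. It consists of the sets $N_H[z]$ for $z\in Z$ and of $2p$ new pairs. These pairs avoid $Z$, whose vertices kept weight one.

To build $G'$, add the elements of $U\setminus V(H)$ to $H$ as vertices. For each new pair $\{u,v\}$ add two \emph{connectors}, each adjacent to $u$ and $v$. For each $v\in U\setminus Z$ add a \emph{guard}, adjacent to $v$ and to two new leaves. The graph $G'$ is planar, since it arises from $H$ by repeatedly attaching a $4$-cycle or an edge at a single vertex.

A minimum dominating set $S$ of $G'$ contains every guard and none of their leaves, and the guards dominate $U\setminus Z$. Also, $S$ contains no connector of a pair $\{u,v\}$. Indeed, if $S$ contains $u$ or $v$, then the two connectors are superfluous. If it contains neither, then it contains both connectors, and $u$ could replace them. So $S$ consists of the guards and a subset of $U$. A set of this form dominates $G'$ exactly when it dominates $Z$ and the connectors, that is, when its part in $U$ is a hitting set of $\F$. Thus $k':=k+p+|U\setminus Z|$ satisfies $\cmds(G',k')=\cmds(G,k)$, and both $k'$ and $|V(G')|$ are $\bO(k^{5/2})$.
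\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both kernels merge interchangeable vertices into weights and then split the weights. Splitting asks very little of the problem: it only has to express the requirement that one of two vertices is chosen, along a tree attached at a single vertex. For other problems with this ability, the work in finding a counting kernel should thus lie in finding a small weighted instance.

We chose short arguments over the best exponents. For example, using the linear-size core of Drange et al.~\cite{Drange} in place of Lemma~\ref{lem:core} lowers the bound of Theorem~\ref{thm:ds} to $\bO(k^{3/2})$. We do not know the optimal bound for either problem.

\begin{thebibliography}{99}

\bibitem{Alber}
J.~Alber, H.~L. Bodlaender, H.~Fernau, T.~Kloks, and R.~Niedermeier.
Fixed parameter algorithms for Dominating Set and related problems on planar graphs.
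\emph{Algorithmica}, 33(4):461--493, 2002.

\bibitem{BBF}
V.~Bafna, P.~Berman, and T.~Fujito.
A 2-approximation algorithm for the undirected feedback vertex set problem.
\emph{SIAM J. Discrete Math.}, 12(3):289--297, 1999.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{BGSS}
M.~Bougeret, G.~C.~M. Gomes, V.~F. dos Santos, and I.~Sau.
Enumeration kernels for Vertex Cover and Feedback Vertex Set.
In \emph{Proc. IPEC}, 2025. arXiv:2509.08475.

\bibitem{CFMV}
S.~Chakraborty, D.~Fried, K.~S. Meel, and M.~Y. Vardi.
From weighted to unweighted model counting.
In \emph{Proc. IJCAI}, 2015.

\bibitem{Drange}
P.~G. Drange, M.~S. Dregi, F.~V. Fomin, S.~Kreutzer, D.~Lokshtanov, et al.
Kernelization and sparseness: the case of Dominating Set.
In \emph{Proc. STACS}, 2016. arXiv:1411.4575.

\bibitem{JS}
B.~M.~P. Jansen and B.~van der Steenhoven.
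Kernelization for counting problems on graphs: preserving the number of minimum solutions.
\emph{J. Graph Algorithms Appl.}, 29(1):1--28, 2025. Preliminary version in \emph{Proc. IPEC}, 2023. Our comparisons refer to arXiv:2310.04303.

\bibitem{KST}
E.~J. Kim, M.~Serna, and D.~M. Thilikos.
Data-compression for parametrized counting problems on sparse graphs.
In \emph{Proc. ISAAC}, 2018.

\bibitem{LMSZ}
D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi.
Kernelization of counting problems.
In \emph{Proc. ITCS}, 2024. arXiv:2308.02188.

\bibitem{PRS}
G.~Philip, V.~Raman, and S.~Sikdar.
Polynomial kernels for Dominating Set in graphs of bounded degeneracy and beyond.
\emph{ACM Trans. Algorithms}, 9(1):11, 2012.

\bibitem{RT}
K.~Ragnarsson and B.~E. Tenner.
Obtainable sizes of topologies on finite sets.
\emph{J. Combin. Theory Ser. A}, 117(2):138--151, 2010.

\bibitem{Rooij}
J.~M.~M. van Rooij, H.~L. Bodlaender, and P.~Rossmanith.
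Dynamic programming on tree decompositions using generalised fast subset convolution.
In \emph{Proc. ESA}, pages 566--577, 2009. Extended version, with E.~J. van Leeuwen and M.~Vatshelle: arXiv:1806.01667, Section~3.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
Call routing and the ratcatcher.
\emph{Combinatorica}, 14(2):217--241, 1994.

\bibitem{Thomasse}
S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set.
\emph{ACM Trans. Algorithms}, 6(2):32, 2010.

\bibitem{Thurley}
M.~Thurley.
Kernelizations for parameterized counting problems.
In \emph{Proc. TAMC}, 2007.

\end{thebibliography}
\end{document}
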